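\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\Eleq}{\mathcal{E}_{\leq\alpha}}
\newcommand{\Eeq}{\mathcal{E}_{=\alpha}}
\newcommand{\dimh}{\dim_{\mathrm{H}}}
\newcommand{\dimp}{\dim_{\mathrm{P}}}
\newcommand{\dimbu}{\overline{\dim}_{\mathrm{B}}}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{lorentzlemma}{Lorentz's Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
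\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Translating an analytic set by a random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dougherty, Lutz, Mauldin, and Teutsch computed the Hausdorff dimension of the points of constructive dimension $\alpha$ in a Martin-L\"of random translate of the Cantor set. We solve the corresponding problem for every analytic set in $\R^d$ and every Hausdorff gauge. For all translations outside a countable union of sets of dimension less than $d$, and for all $\alpha<d$ at once, the level set has measure zero or non-$\sigma$-finite measure. The growth rate of approximate Hausdorff measures decides which. For the Cantor set we also identify exactly the translations for which the original formula holds. These include all reals of constructive dimension $1$ and some of constructive dimension $1-\log 2/\log 3$.
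\end{abstract}

\maketitle

\section{Fractals, gauges, and randoms}

Adding a well-chosen point of a fractal to a random vector can lower the vector's constructive dimension. We ask how many points of the fractal lower it by a prescribed amount.

Write $\cdim y$ for the constructive dimension of $y\in\R^d$, and put
\[
\Eeq=\{y:\cdim y=\alpha\},\qquad \Eleq=\{y:\cdim y\le\alpha\}.
\]
Let $\C$ be the middle third Cantor set and $s=\log2/\log3$ its dimension. Dougherty, Lutz, Mauldin, and Teutsch \cite{DLMT} proved that every Martin-L\"of random real $r$ satisfies
\begin{equation}\label{eq:DLMT}
\dimh[(\C+r)\cap\Eeq]=\alpha-1+s\qquad(1-s\le\alpha\le1),
\end{equation}
and that this set has positive Hausdorff measure in its dimension. Their lower bound depends on splitting $\C$ into a sum of two digit sets. We replace $\C$ by an arbitrary analytic set and dimension by an arbitrary Hausdorff measure. For $\C$ itself, we replace randomness by a condition on $r$ which is necessary as well as sufficient.

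We first fix some terminology. Logarithms are binary unless marked otherwise, and $K$ is prefix-free Kolmogorov complexity. The \emph{constructive dimension} of $y\in\R^d$ is
\[
\cdim y=\liminf_{n\to\infty}\frac{K(\lfloor 2^ny\rfloor)}{n}.
\]
It does not depend on the base, it is unchanged by computable translations, and it equals $d$ at Martin-L\"of random points \cite{DH,LM}. Also $\dimh\Eleq=\alpha$; see \cite{CH,DH}.

A \emph{gauge} is a nondecreasing right-continuous function $h:[0,\infty)\to[0,\infty)$ which is positive on $(0,\infty)$. Let $|U|$ be the diameter of $U$ in the maximum norm, and let $\Ha^h_\delta(Y)$ be the infimum of $\sum_i h(|U_i|)$ over countable covers of $Y$ by nonempty sets of diameter at most $\delta$. We call such a sum the \emph{cost} of the cover. The Hausdorff measure is $\Ha^h=\lim_{\delta\to0}\Ha^h_\delta$, written $\Ha^u$ when $h(\rho)=\rho^u$. We allow $h=1$, which gives counting measure. For packing dimension $\dimp$, upper box dimension $\dimbu$, and the mass distribution principle, see \cite{Fal03}.

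The quantity that governs our problem is the speed at which $\Ha^h_\delta$ blows up.

\begin{defn}
For $Y\subseteq\R^d$ let
\[
\gamma_h(Y)=\limsup_{\delta\to0}\frac{\log\Ha^h_\delta(Y)}{\log(1/\delta)}\qquad(\log0=-\infty).
\]
For $\theta>0$, a set is \emph{$(h,\theta)$-thin} if it is a countable union of sets $Y$ with $\gamma_h(Y)<\theta$. A subset of $\R^d$ is \emph{negligible} if it is a countable union of sets of Hausdorff dimension less than $d$.
\end{defn}

Both classes are closed under subsets and countable unions, and negligible sets are Lebesgue null. For $h=1$, the exponent $\gamma_h$ is the upper box dimension.

\begin{thm}\label{main}
Let $X\subseteq\R^d$ be analytic and let $h$ be a gauge. For all $r$ outside a negligible set, the following hold for every $\alpha\in[0,d)$.
\begin{enumerate}[\scshape (i)]
\item If $X$ is $(h,d-\alpha)$-thin, then $\Ha^h[(X+r)\cap\Eleq]=0$.
\item Otherwise $(X+r)\cap\Eeq$ has non-$\sigma$-finite $\Ha^h$ measure.
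\end{enumerate}
\end{thm}

Power gauges give an exact dimension formula for every analytic set (Corollary~\ref{cor:dim}). It reduces to $\alpha-d+\dimh X$ when $\dimh X=\dimp X$, but in general it is not linear in $\alpha$ (Example~\ref{ex}). For computable self-similar sets, with overlaps and rotations allowed, the linear formula holds at every Martin-L\"of random $r$ (Corollary~\ref{cor:ss}). On the other hand, Theorem~\ref{main} can fail at a Martin-L\"of random $r$ even for a computable compact set; see the end of Section~\ref{sec:ub}.

For the Cantor set we can name the exceptional translations. Put
\[
a(r)=\inf\{\cdim y:y\in\C+r\}.
\]

\begin{thm}\label{cantor}
Every real $r$ has $a(r)\le1-s$, and the following are equivalent.
\begin{enumerate}[\scshape (i)]
\item $a(r)=1-s$.
\item Formula \eqref{eq:DLMT} holds for all $\alpha\in[1-s,1]$.
\item For every gauge $h$ and every $\alpha\in[0,1)$, the $\Ha^h$ measure of $(\C+r)\cap\Eeq$ is zero if $\gamma_h(\C)<1-\alpha$ and non-$\sigma$-finite otherwise.
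\end{enumerate}
These conditions hold for every $r$ with $\cdim r=1$, for some $r$ with $\cdim r=1-s$, and for no $r$ with $\cdim r<1-s$. Moreover,
\begin{equation}\label{eq:exc}
\dimh\{r:a(r)\le b\}=b+s\qquad(0\le b\le1-s).
\end{equation}
\end{thm}

Thus the positive measure found in \cite{DLMT} is not even $\sigma$-finite when $\alpha<1$. Equation \eqref{eq:exc} shows that ``negligible'' in Theorem~\ref{main} cannot be improved to ``of dimension less than $d$'', already for $X=\C$ and $h=1$.

Besides \cite{DLMT}, the closest earlier result is that of Miao \cite{Miao}, who found the gauges that give positive measure to the whole set $\Eeq\subseteq\R$, assuming that $h(\rho)/\rho$ decreases, and showed that the measure is then non-$\sigma$-finite. This is the case $X=\R$ of Theorem~\ref{main} for such gauges. Gu, Lutz, Mayordomo, and Moser \cite{GLMM} studied the constructive dimensions of points in random subfractals. The almost everywhere upper bound $\max\{0,\alpha-d+\dimp X\}$ follows from the classical product and intersection inequalities \cite{Mat}, the latter of which N.~Lutz \cite{NL} extended to arbitrary sets. There is also a parallel theory in which $\Eleq-r$ is replaced by a random limsup set of dimension $\alpha$ \cite{BD,JJ,KPX}. In that setting, \cite{JJ} places the dimension of the intersection with an analytic set $X$ between the positive parts of $\alpha-d+\dimh X$ and $\alpha-d+\dimp X$.

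The following heuristic explains the role of $\gamma_h$. A proportion of about $\delta^{d-\alpha}$ of the grid cubes of side $\delta$ have complexity below $\alpha\log(1/\delta)$. After a typical translation, these cubes should capture the same proportion of an optimal $\delta$-cover of $X$, at a cost of $\delta^{d-\alpha}\Ha^h_\delta(X)$. This is small when $\gamma_h(X)<d-\alpha$. Section~\ref{sec:ub} turns this count into the upper bound. The converse takes two steps: Section~\ref{sec:lb} builds a measure on any analytic set that is not thin, and Section~\ref{sec:lb2} concentrates it on a level set. We begin with the Cantor set, where everything can be done with digits.

\section{Some reals imitate randoms}\label{sec:cantor}

In this section we prove Theorem~\ref{cantor}. We identify residues modulo $3^n$ with ternary strings of length $n$ and write $K_3=K/\log3$. At most $3^k$ strings have $K_3\le k$. We use two elementary facts.

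\begin{enumerate}
\item Let $C_n\subseteq\Z/3^n\Z$ consist of the $2^n$ strings over $\{0,2\}$; note that $-C_n=C_n+1$. For $x\in\C$, let $x_n\in C_n$ be the first $n$ digits of $x$. For a real $r$, let $r_n$ be the first $n$ digits of a fixed ternary expansion of $r$ modulo $1$. Since only a carry is lost in truncating,
\[
\cdim(x+r)=\liminf_{n\to\infty}K_3(x_n+r_n)/n.
\]

\item For a gauge $h$, put $H_n=\inf_{m\ge n}2^mh(3^{-m})$. Then $H_n\le H_{n+1}\le2H_n$. Covers by basic intervals give $\Ha^h_{3^{-n}}(\C)\le H_n$. A set with diameter in $[3^{-m},3^{1-m})$ has Cantor measure at most $2^{1-m}$, which gives $\Ha^h_{3^{-n}}(\C)\ge H_n/2$. Hence
\begin{equation}\label{eq:gammaC}
\gamma_h(\C)=\limsup_{n\to\infty}\frac{\log_3H_n}{n}\le s.
\end{equation}
For $h(\rho)=\rho^u$ with $0\le u\le s$, this equals $s-u$.
\end{enumerate}

\subsection{Cancelling with blocks}

As in \cite{DLMT}, cancellation comes from the additive complements of Lorentz \cite{Lor}. We need a two-sided form.

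\begin{lorentzlemma}
For each $l\ge1$ one can compute a list $B_l$ of $\lceil2l(3/2)^l\rceil$ residues modulo $3^l$, repetitions allowed, such that each translate of $C_l$ contains at least one and at most $18l$ entries of the list.
\end{lorentzlemma}

\begin{proof}
Choose the entries independently and uniformly. The number in a given translate is binomial with mean between $2l$ and $3l$. It is zero with probability at most $e^{-2l}$, and by Chernoff's bound it exceeds $18l$ with probability at most $2^{-18l}$. Since $3^l(e^{-2l}+2^{-18l})<1$, a suitable list exists, and we can search for it.
\end{proof}

\begin{thm}\label{everyr}
Let $r$ be any real and let $\gamma_h(\C)\ge1-\alpha>0$. Then $(\C+r)\cap\Eleq$ has non-$\sigma$-finite $\Ha^h$ measure.
\end{thm}

\begin{proof}
Put $D=(1-\alpha)/s\le1$ and $\phi(n)=\log H_n$. Then $0\le\phi(n+1)-\phi(n)\le1$ and $\limsup\phi(n)/n\ge D$. Choose $0=n_0<n_1<\dotsb$ so that $n_{k-1}/n_k\to0$, $\liminf\phi(n_k)/n_k\ge D$, and the integers
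\[
l_k=\lfloor\min\{\phi(n_k),Dn_k\}\rfloor-n_{k-1}-k
\]
are positive. Then $l_k/n_k\to D$ and $l_1+\dots+l_k\le\phi(n_k)-k$. Let $A$ be the union of the disjoint integer intervals $(n_k-l_k,n_k]$. The bounds on the increments of $\phi$ give
\begin{equation}\label{eq:A}
\card(A\cap[1,m])\le\phi(m)-k\qquad(n_k-l_k\le m\le n_{k+1}-l_{k+1}).
\end{equation}

For fixed $r$, the last $l_k$ digits of $x_{n_k}+r_{n_k}$ depend only on the digits of $x$ in $(n_k-l_k,n_k]$. Fix the latter in $\{0,2\}$ so that the former are an entry of $B_{l_k}$. Every $x\in\C$ with these digits on $A$ satisfies
\[
K_3(x_{n_k}+r_{n_k})\le(n_k-l_k)+(1-s)l_k+O(\log n_k),
\]
so $\cdim(x+r)\le1-sD=\alpha$.

Let $\nu$ be the law of $x$ when the remaining digits are chosen from $\{0,2\}$ by fair coin tosses. By \eqref{eq:A}, basic intervals of length $3^{-m}$ have mass $o(2^{-m}H_m)$, which is $o(h(3^{-m}))$, uniformly as $m\to\infty$. Hence $\nu$ vanishes on every set of finite $\Ha^h$ measure, and the theorem follows.
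\end{proof}

\subsection{The simplest point controls the rest}

Let
\[
\kappa_n=\min\{K_3(c+r_n):c\in C_n\}.
\]

\begin{lemma}\label{lem:min}
We have $a(r)=\liminf\kappa_n/n$, and some point of $\C+r$ has this constructive dimension.
\end{lemma}

\begin{proof}
Clearly $a(r)\ge\liminf\kappa_n/n$. Take $0=n_0<n_1<\dotsb$ realizing the lower limit with $n_{k-1}/n_k\to0$, and let $c^k\in C_{n_k}$ attain $\kappa_{n_k}$. Let $x$ copy its digits in $(n_{k-1},n_k]$ from $c^k$. Only the first $n_{k-1}$ digits of $x_{n_k}-c^k$ can be nonzero, so $K_3(x_{n_k}+r_{n_k})\le\kappa_{n_k}+o(n_k)$.
\end{proof}

The next lemma is an instance of a principle of Vereshchagin and Vit\'anyi \cite{VV}: an object with many simple descriptions of a given kind has a much simpler one. We include a proof.

\begin{lemma}\label{lem:count}
For integers $n\ge2$ and $0\le k\le2n$,
\[
\card\{c\in C_n:K_3(c+r_n)\le k\}\le3^{k-\kappa_n+O(\log n)}.
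\]
\end{lemma}

\begin{proof}
Fix an integer $j$ with $1\le j\le k$ and put $p=3^{-j}$. Enumerate the residues modulo $3^n$ with $K_3\le k$, deciding as each appears whether to mark it. At a given moment, let $i$ be the number enumerated, $v$ the number marked, and $t_g$ the number enumerated in $C_n+g$. Put
\[
\Psi=2^v(1+p)^{-i}+\sum_g(1-p)^{-t_g},
\]
where the sum is over those residues $g$ for which $C_n+g$ has no marked element. Marking the next residue with probability $p$ would preserve the expectation of each term. So one of the two decisions does not increase $\Psi$, and we make that decision. This is an algorithm with input $(n,k,j)$, and it keeps $\Psi\le3^n+1\le4^n$.

It follows that $v\le2n+2\cdot3^{k-j}$. Hence every marked residue has $K_3\le k-j+c_0\log n$ for an absolute constant $c_0>0$. It also follows that a translate without marked elements has $t_g\le2n3^j$.

We may assume $k\ge\kappa_n$. Let $j$ be the least integer greater than $k-\kappa_n+c_0\log n$. If $j>k$, the trivial bound $3^k$ suffices. Otherwise no element of $C_n+r_n$ is simple enough to be marked, and we obtain the bound $2n3^j$.
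\end{proof}

\begin{thm}\label{everyr2}
Let $r$ be any real and $0\le\alpha\le1$. If $\gamma_h(\C)<a(r)+s-\alpha$, then $\Ha^h[(\C+r)\cap\Eleq]=0$.
\end{thm}

\begin{proof}
Choose $t>\gamma_h(\C)$ and $\beta\in(\alpha,2)$ with $t+\beta<a(r)+s$. For large $n$, the part of $\C$ in a basic interval of length $3^{-n}$ has a $3^{-n}$-cover of cost less than $2^{-n}3^{tn}$. By Lemmas~\ref{lem:min} and~\ref{lem:count}, the set of $x\in\C$ with $K_3(x_n+r_n)\le\beta n$ therefore has such a cover of cost at most $3^{(\beta-a(r)-s+t+o(1))n}$. These costs are summable, and each $x$ with $\cdim(x+r)\le\alpha$ lies in infinitely many of these sets.
\end{proof}

Taking $h(\rho)=\rho^s$, we see that
\begin{equation}\label{eq:typical}
\cdim(x+r)\ge a(r)+s\quad\text{for $\Ha^s$-almost every $x\in\C$.}
\end{equation}
In particular $a(r)\le1-s$. We next fill in the values between $a(r)$ and $a(r)+s$. We use the known continuity of constructive dimension under changes of digits on sets of small density; compare \cite{GMSW}.

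\begin{lemma}\label{lem:ivt}
If $a(r)<\alpha<a(r)+s$, then $\dimh[(\C+r)\cap\Eeq]>0$.
\end{lemma}

\begin{proof}
Suppose that the digits of $x,x'\in\C$ differ on a set of upper density at most $p$. The difference $x_n-x'_n$ is specified by the positions and signs of the changes, so
\begin{equation}\label{eq:cont}
|\cdim(x+r)-\cdim(x'+r)|\le\epsilon(p),
\end{equation}
for a function with $\epsilon(p)\to0$ as $p\to0$.

Choose $x^0,x^1\in\C$ with $\cdim(x^0+r)=a(r)$ and $\cdim(x^1+r)\ge a(r)+s$. Choose $L$ with $a(r)+\epsilon(1/L)<\alpha<a(r)+s-\epsilon(1/L)$, and prescribe arbitrary digits from $\{0,2\}$ at the multiples of $L$. For $\lambda\in[0,1]$, complete them to a point $z^\lambda\in\C$ by taking each remaining digit $j$ from $x^1$ if the fractional part of $j\sqrt2$ is less than $\lambda$, and from $x^0$ otherwise. By equidistribution and \eqref{eq:cont}, $\cdim(z^\lambda+r)$ is continuous in $\lambda$. It is below $\alpha$ at $\lambda=0$ and above $\alpha$ at $\lambda=1$, so it takes the value $\alpha$.

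The map on $\C$ which replaces all digits outside the multiples of $L$ by $0$ is Lipschitz. We have shown that it sends $\C\cap(\Eeq-r)$ onto its whole range, which has dimension $s/L$.
\end{proof}

\subsection{The reals that qualify}

\begin{proof}[Proof of Theorem~\ref{cantor}]
Assume \textsc{(i)}. The zero case of \textsc{(iii)} is Theorem~\ref{everyr2}. If $\gamma_h(\C)\ge1-\alpha$, let $h'(\rho)=\min\{h(\rho),\rho^{\alpha-1+s}\}$. By \eqref{eq:gammaC}, this is a gauge with $\gamma_{h'}(\C)=1-\alpha$. Theorem~\ref{everyr} shows that $(\C+r)\cap\Eleq$ is non-$\sigma$-finite for $\Ha^{h'}$. Theorem~\ref{everyr2}, applied along a sequence increasing to $\alpha$, shows that its points of constructive dimension less than $\alpha$ form an $\Ha^{h'}$-null set. As $h\ge h'$, we obtain \textsc{(iii)}. Power gauges now give \textsc{(ii)} for $\alpha<1$, and \eqref{eq:typical} gives it for $\alpha=1$.

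Condition \textsc{(iii)} with $h=1$ implies \textsc{(i)}. If \textsc{(i)} fails, then $a(r)<1-s<a(r)+s$ because $s>1/2$, and Lemma~\ref{lem:ivt} contradicts \eqref{eq:DLMT} at $\alpha=1-s$. This proves the equivalence.

An element of $C_n$ has $K_3\le sn+O(\log n)$, and $0\in\C$. Hence
\begin{equation}\label{eq:simple}
\cdim r-s\le a(r)\le\cdim r.
\end{equation}
So \textsc{(i)} holds when $\cdim r=1$ and fails when $\cdim r<1-s$.

To reach the value $1-s$, form the expansion of $r$ by concatenating independent uniformly chosen entries of $B_1,B_2,\dotsc$. Describing each block by its place in its list gives $\cdim r\le1-s$. Fix a residue $g$ modulo $3^n$. If $g\in C_n+r_n$, then each complete block of $r_n$, of length $l$ say, lies in one of two translates of $C_l$ determined by $g$, according to the incoming carry. For a given block this has probability at most $18(2/3)^l$. By independence, $g\in C_n+r_n$ with probability at most $3^{-(1-s)n+O(\sqrt n)}$. Summing over the simple residues $g$, we find that $\kappa_n\le(1-s-\epsilon)n$ with probability at most $3^{-\epsilon n+O(\sqrt n)}$. By the Borel--Cantelli lemma and Lemma~\ref{lem:min}, almost surely $a(r)=\cdim r=1-s$.

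The upper bound in \eqref{eq:exc} follows from \eqref{eq:simple}. For the lower bound put $q=b/(1-s)$, and consider the reals $r\in[0,1]$ whose digits belong to $\{0,2\}$ at all positions in $\bigcup_k(q\,k!,k!]$. The mass distribution principle, applied to the uniform product measure, shows that they form a set of dimension at least $q+(1-q)s=b+s$. For such an $r$, $n=k!$, and $l=\lfloor qn\rfloor$, we can choose $c\in C_n$ so that $c+r_n$ is an entry of $B_l$ followed by $2$'s (only $2$'s if $l=0$). Thus $\kappa_n\le(1-s)qn+O(\log n)$ and $a(r)\le b$.
\end{proof}

\section{Lower bound}\label{sec:lb}

A general set has no digit structure to exploit, so we look for a measure instead. Fix a gauge $h$ and a number $\theta\in(0,d]$; ``thin'' will mean $(h,\theta)$-thin.

Integer translations preserve constructive dimension, and a set is thin exactly when its intersection with each integer unit cube is thin. We may therefore assume $X\subseteq[0,1]^d$. Let $\Sigma=(\{0,1\}^d)^\N$, and let $\Pi:\Sigma\to[0,1]^d$ evaluate binary expansions. A \emph{cube} $R$ of \emph{level} $\ell(R)=n$ is a cylinder of $\Sigma$ determined by the first $n$ symbols, and $h(R)$ means $h(2^{-n})$. For $Z\subseteq\Sigma$, let $\M_n(Z)$ be the infimum of $\sum_i h(R_i)$ over covers by cubes of level at least $n$, and let $\M=\lim_n\M_n$. Then
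\begin{equation}\label{eq:net}
\Ha^h_{2^{-n}}(\Pi Z)\le\M_n(Z)\le4^d\,\Ha^h_{2^{-n}}(\Pi Z).
\end{equation}
Indeed, the preimage of a set with diameter in $[2^{-m},2^{1-m})$ is covered by $4^d$ cubes of level $m$, and right continuity takes care of singletons. Define $\gamma_h$ and thinness in $\Sigma$ by means of $\M_n$. By \eqref{eq:net}, $X$ is thin if and only if $\Pi^{-1}X$ is thin.

\begin{defn}
A finite Borel measure $\mu$ on $\Sigma$ is \emph{spread} if, for all $t\in(0,\theta)$ and all $N$, it is a finite sum of measures $\mu=\sum_{n\ge N}\mu_n$ with
\begin{equation}\label{eq:spread}
\mu_n(R)\le2^{-tn}h(R)\quad\text{whenever }\ell(R)\ge n.
\end{equation}
\end{defn}

A measure bounded by a constant multiple of a spread measure is spread: multiply each $\mu_n$ by the density, and absorb the constant by increasing $t$ and $N$. Also, \eqref{eq:spread} gives $\mu(R)\le\sum_{n\ge N}2^{-tn}h(R)$ for all cubes of sufficiently high level. Hence a spread measure satisfies
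\begin{equation}\label{eq:littleo}
\lim_{m\to\infty}\ \max_{\ell(R)=m}\frac{\mu(R)}{h(R)}=0.
\end{equation}

The following is our substitute for Frostman's lemma \cite{Mat}.

\begin{thm}\label{frostman}
If $Z\subseteq\Sigma$ is analytic and not thin, then there is a spread probability measure whose support is contained in $Z$.
\end{thm}

\begin{proof}
Say that a cube $Q$ is \emph{full} for a set $Y$ if every family of subcubes of $Q$ which covers all but a thin part of $Y\cap Q$ costs at least $h(Q)/2$. In particular, $Q$ then meets $Y$. (Hausdorff content modulo an ideal also appears in work of Daviaud \cite{Dav}, for the null sets of a measure.)

\begin{lemma}\label{lem:density}
The points of $Y$ lying in only finitely many cubes full for $Y$ form a thin set.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
Fix $N$, and let $W$ consist of the points of $Y$ lying in no full cube of level at least $N$. Start with the cubes of level $N$ that meet $W$. None is full, so each can be replaced by subcubes meeting $W$, of less than half its cost, while uncovering only a thin part of $W$. Repeat this indefinitely, and let $W_0$ be the union of the countably many thin sets uncovered. Then $W\setminus W_0$ has covers of arbitrarily small cost. Since $h$ is positive, the levels in these covers tend to infinity. So $\M(W\setminus W_0)=0$, and $W$ is thin.
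\end{proof}

Write $Z=\pi(\N^\N)$ with $\pi$ continuous. For a finite sequence $\sigma$, let $Z_\sigma$ be the image of the sequences extending $\sigma$, so that $Z_\sigma=\bigcup_iZ_{\sigma i}$.

For the moment fix $\sigma$, a cube $Q$ full for $Z_\sigma$, a number $t\in(0,\theta)$, and an integer $N>\ell(Q)$. A subcube of $Q$ is \emph{eligible} if it is full for some $Z_{\sigma i}$. A \emph{block} of \emph{rank} $n\ge N$ is a finite family of disjoint eligible cubes $L$ of level at least $n$, with positive rational weights $w(L)$ of sum $1$, such that
\[
w[R]:=\sum_{L\subseteq R}w(L)\le2^{-tn}h(R)\quad\text{whenever }\ell(R)\ge n.
\]
A single block may be badly concentrated at levels below its rank. We correct this by mixing blocks.

\begin{lemma}\label{lem:mix}
There is a finite convex combination $\sum_jc_jw_j$ of blocks with
\[
\sum_jc_jw_j[R]\le\frac{3h(R)}{h(Q)}\quad\text{for all cubes }R\subseteq Q.
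\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We first claim that if $W\subseteq Z_\sigma\cap Q$ is not thin, then there is a block all of whose cubes meet $W$. By Lemma~\ref{lem:density}, applied to each $Z_{\sigma i}$, we may assume that every point of $W$ lies in infinitely many eligible cubes. Since $\gamma_h(W)\ge\theta$, some $n\ge N$ has $\M_n(W)>2^{tn}$. Let $L_1,L_2,\dotsc$ be the maximal cubes among the eligible cubes of level at least $n$ that meet $W$. They are disjoint and cover $W$.

Give each $L_i$ in turn the largest nonnegative weight which keeps $w[R]\le h(R)$ for all $R$ of level at least $n$. Then each $L_i$ lies in such a cube $R$ with $w[R]=h(R)$. The maximal such cubes are disjoint and cover $W$, so the total weight is at least $\M_n(W)$. Keep finitely many positive weights and decrease them to rationals whose sum still exceeds $2^{tn}$. Dividing by the sum proves the claim.

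There are only countably many blocks; list them as $w_1,w_2,\dotsc$. Choose each $c_j\ge0$ in turn as large as possible subject to
\[
\sum_{i\le j}c_iw_i[R]\le h(R)\quad\text{for all }R\subseteq Q.
\]
Call $R\subseteq Q$ \emph{saturated} if $\sum_ic_iw_i[R]=h(R)$. Only finitely many of the constraints involve $c_j$, and the one for $Q$ does. Hence every block has a cube contained in a saturated cube. By the claim, the saturated cubes cover all but a thin part of $Z_\sigma\cap Q$. Since $Q$ is full, summing over the maximal saturated cubes gives $\sum_jc_j\ge h(Q)/2$. Keep finitely many terms with sum at least $h(Q)/3$, and normalize.
\end{proof}

We return to the theorem. For each pair $(Q,\sigma)$ with $Q$ full for $Z_\sigma$ and $\sigma$ of length $k$, apply Lemma~\ref{lem:mix} with
\[
t=t_k=\frac{k+1}{k+2}\,\theta,\qquad N>\max\{k,\ell(Q)\},\qquad 2^{-t_kN}h(Q)\le\frac12.
\]
For each eligible $L$, fix an extension $\sigma_L=\sigma i$ such that $L$ is full for $Z_{\sigma_L}$. Define a Markov chain which moves from $(Q,\sigma)$ to $(L,\sigma_L)$ with probability $\sum_jc_jw_j(L)$.

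Along any trajectory the cubes shrink to a point. Each cube meets the corresponding $Z_\sigma$, so by continuity of $\pi$ this point belongs to $Z$. The chain branches finitely, so the limits of the trajectories from a given pair form a compact subset of $Z$. Let $\mu_{Q,\sigma}$ be the law of the limit. Then
\[
\mu_{Q,\sigma}=\sum_jc_j\lambda_j,\qquad\text{where }\lambda_j=\sum_Lw_j(L)\,\mu_{L,\sigma_L}.
\]

We show, by induction on $\ell(R)-\ell(Q)$ and for all pairs at once, that
\[
\mu_{Q,\sigma}(R)\le\frac{6h(R)}{h(Q)}\qquad(R\subseteq Q).
\]
The case $R=Q$ is trivial. Let $n_j$ be the rank of $w_j$. If no cube of $w_j$ properly contains $R$, then $\lambda_j(R)=w_j[R]$. If some cube $L$ does, the induction hypothesis gives
\begin{equation}\label{eq:inside}
\lambda_j(R)\le w_j(L)\frac{6h(R)}{h(L)}\le6\cdot2^{-t_kn_j}h(R)\le\frac{3h(R)}{h(Q)}.
\end{equation}
Summing with the weights $c_j$ and using Lemma~\ref{lem:mix} completes the induction.

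The same two cases show that $\lambda_j(R)\le6\cdot2^{-t_kn_j}h(R)$ whenever $\ell(R)\ge n_j$. By Lemma~\ref{lem:density}, some cube $Q_0$ is full for $Z$; let $\mu=\mu_{Q_0,\emptyset}$. Conditioning on the first $k$ steps writes $\mu$ as a finite convex combination of measures $\lambda_j$ of this kind, with $n_j>k$. Given $t<\theta$ and $N$, take $k\ge N$ so large that $6\cdot2^{-t_kn}\le2^{-tn}$ for $n>k$. Grouping the terms by rank gives \eqref{eq:spread}.
\end{proof}

\section{Upper bound}\label{sec:ub}

Let $G_n=(\Z/2^n\Z)^d$, with elements coded as strings of $dn$ bits, and let $\Av$ denote the average over $g\in G_n$. From now on, $x_n\in G_n$ is given by the first $n$ symbols of $x\in\Sigma$, and $r_n\in G_n$ is the residue of $\lfloor2^nr\rfloor$. Modulo $2^n$, the vectors $\lfloor2^n(\Pi x+r)\rfloor$ and $x_n+r_n$ differ by an element of $\{0,1\}^d$. Thus
\begin{equation}\label{eq:cdim}
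\cdim(\Pi x+r)=\liminf_{n\to\infty}K(x_n+r_n)/n.
\end{equation}
The set $T_n(\beta)=\{g\in G_n:K(g)<\beta n\}$ has at most $2^{\beta n}$ elements.

\begin{thm}\label{ubt}
If $X$ is $(h,\theta)$-thin, then $\Ha^h[(X+r)\cap\mathcal{E}_{\le d-\theta}]=0$ for all $r$ outside a negligible set.
\end{thm}

All of our exceptional sets come from the following lemma.

\begin{lemma}\label{lem:avg}
Let $F_n:G_n\to[0,\infty)$ satisfy $\Av F_n=O(2^{-cn})$ for some $c>0$. Then $\sum_nF_n(r_n)<\infty$ for all $r$ outside a set of Hausdorff dimension less than $d$. If $F_n(g)$ is lower semicomputable uniformly in $n$ and $g$, the sum is finite whenever $\cdim r=d$.
\end{lemma}

\begin{proof}
We may take $c$ rational and less than $d$. The set $\{g:F_n(g)>2^{-cn/2}\}$ has $O(2^{(d-c/2)n})$ elements. If the sum diverges, then $r_n$ belongs to this set infinitely often, and such $r$ form a set of dimension at most $d-c/2$. In the effective case these finite sets are uniformly computably enumerable, so such $r$ have $\cdim r\le d-c/2$.
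\end{proof}

\begin{proof}[Proof of Theorem~\ref{ubt}]
It suffices to treat $X=\Pi Y$, where $Y\subseteq\Sigma$ and $\gamma_h(Y)<\theta$. Choose $t$ and a rational $\beta$ with $\gamma_h(Y)<t<d-\beta<\theta$. For large $n$, let $\mathcal U_n$ be a cover of $Y$ by cubes of level at least $n$, of cost at most $2^{tn}$. Let $F_n(g)$ be the cost of those cubes of $\mathcal U_n$ whose points $x$ satisfy $x_n+g\in T_n(\beta)$. Then $\Av F_n\le2^{(t+\beta-d)n}$, so $\sum_nF_n(r_n)<\infty$ outside a negligible set.

By \eqref{eq:cdim}, each $x\in Y$ with $\cdim(\Pi x+r)\le d-\theta$ belongs to a cube counted in $F_n(r_n)$ for infinitely many $n$. These points therefore form an $\M$-null set, and \eqref{eq:net} finishes the proof.
\end{proof}

\begin{rem}
The exceptional set can contain Martin-L\"of randoms, even when $X$ is given by a computable tree without dead ends. Our example is in the spirit of Conidis's countable $\Pi^0_1$ class of effective packing dimension one \cite{Con}. Let $\omega\in(0,1)$ be a Martin-L\"of random real which is the limit of a computable increasing sequence of positive rationals $\omega_j$, such as Chaitin's $\Omega$ \cite{DH}.

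Write binary digits in rounds, starting after the digits $00$. A round which begins after $p$ digits guesses any string $u$ of length $p^2$ and writes $u_{p+1}\dotsb u_{p^2}u_1\dotsb u_p$. It then writes zeros until reaching a position $j$ such that $u$ is a prefix of $\omega_j$. At that point $u$ is \emph{confirmed} and the next round begins. If at any position $j$ a confirmed string is no longer a prefix of $\omega_j$, all further digits are zero. Let $X$ be the compact set of all reals produced in this way.

A guess which is not a prefix of $\omega$ leads to a terminating expansion. A correct guess is eventually confirmed and, by monotonicity, never contradicted. So $X$ consists of dyadic rationals and the point $x$ obtained by always guessing correctly. Being countable, $X$ is $(1,\theta)$-thin for all $\theta>0$. However, $x-\omega$ is within $2^{-p^2}$ of a multiple of $2^{-p}$ for infinitely many $p$. Hence $X-\omega$ has a point of constructive dimension $0$.
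\end{rem}

\section{Lower bound II}\label{sec:lb2}

It remains to pass from a spread measure to points of constructive dimension exactly $\alpha$.

\begin{thm}\label{lbt}
Let $\mu$ be a spread probability measure. For all $r$ outside a negligible set and all $\alpha\in[d-\theta,d)$, the set
\[
\{x\in\supp\mu:\cdim(\Pi x+r)=\alpha\}
\]
has non-$\sigma$-finite $\M$ measure.
\end{thm}

\begin{proof}
We repeatedly multiply $\mu$ by densities with small Fourier coefficients, a device familiar from Kaufman's work on well approximable numbers \cite{Kau}. The densities come from a standard random construction. For $g\in G_n$ and $m\le n$, let $g^{(m)}\in G_m$ consist of the leading $m$ digits of each coordinate. Note that $r_n^{(m)}=r_m$.

\begin{lemma}\label{lem:salem}
Let $\beta\in(0,d)$ be rational. For all large $n$ one can compute a rational probability vector $p_n$ on $G_n$, supported on at most $\lceil2^{\beta n}\rceil$ points, such that
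\begin{enumerate}[\scshape (i)]
\item $|\sum_gp_n(g)\chi(g)|^2\le n^22^{-\beta n}$ for each nontrivial character $\chi$ of $G_n$, and
\item $p_n\{g:g^{(m)}=q\}\le n^22^{-\beta m}$ for all $m\le n$ and $q\in G_m$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:salem}]
Take the empirical distribution of $J=\lceil2^{\beta n}\rceil$ independent uniform points. By Hoeffding's inequality for real and imaginary parts, each instance of \textsc{(i)} fails with probability at most $4e^{-n^2/4}$. An instance of \textsc{(ii)} fails when a binomial variable of mean $J2^{-dm}$ exceeds $n^2J2^{-\beta m}\ge n^2$. By Chernoff's bound, this has probability at most $(e/n^2)^{n^2}$. There are $O(2^{dn})$ instances, so a suitable vector exists for large $n$. The conditions are decidable inequalities between algebraic numbers, so a search finds one.
\end{proof}

Let $V_m(r,\alpha)=\{x\in\Sigma:x_m+r_m\in T_m(\alpha)\}$, a union of cubes of level $m$. The next lemma forces one drop in complexity while keeping deeper drops rare at every level.

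\begin{lemma}\label{lem:step}
Let $\nu$ be spread with $\nu(\Sigma)\le1$, and let $\beta',\beta$ be rationals with $d-\theta\le\beta'<\beta<d$. There is a countable family $\F$ of measures, each bounded by a constant multiple of $\nu$, with the following property. For all $r$ outside a negligible set and all $\eta>0$, some $\nu'\in\F$ satisfies:
\begin{enumerate}[\upshape (a)]
\item $\nu(\Sigma)-\eta\le\nu'(\Sigma)\le\nu(\Sigma)$;
\item $\nu'(R)\le\nu(R)+\eta h(R)$ for every cube $R$;
\item each $x\in\supp\nu'$ has $K(x_n+r_n)\le(\beta+\eta)n$ for some $n\ge1/\eta$;
\item $\sum_m[\nu'(V_m(r,\alpha))-\nu(V_m(r,\alpha))]^+\le\eta$ for all $\alpha\le\beta'$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Choose a rational $\epsilon\in(0,1)$ with $t=d-\beta+4\epsilon<\theta$. Take $N_0$ so large that $p_n$ exists for $n\ge N_0$. For each $N\ge N_0$, fix a finite decomposition $\nu=\sum_{n\ge N}\nu_{N,n}$ as in \eqref{eq:spread}.

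Consider one term $\lambda=\nu_{N,n}$. For $g\in G_n$ define
\[
d\lambda^g(x)=2^{dn}p_n(x_n+g)\,d\lambda(x).
\]
Lemma~\ref{lem:salem}\textsc{(ii)} with $m=n$ gives
\begin{equation}\label{eq:dens}
\lambda^g\le n^22^{(d-\beta)n}\lambda.
\end{equation}
Let $\ell(R)\le n$ and $f(q)=\lambda\{x\in R:x_n=q\}$, so that $f(q)\le2^{-tn}h(2^{-n})$. We have $\Av\lambda^g(R)=\lambda(R)$. Using Parseval's identity twice, we obtain
\begin{equation}\label{eq:var}
\begin{split}
\Av|\lambda^g(R)-\lambda(R)|^2
&=\sum_{\chi\ne1}\Bigl|\sum_qp_n(q)\chi(q)\Bigr|^2\Bigl|\sum_qf(q)\chi(q)\Bigr|^2\\
&\le n^22^{(d-\beta)n}\sum_qf(q)^2
\le n^22^{-4\epsilon n}h(2^{-n})\lambda(R).
\end{split}
\end{equation}

Put $n^*=\epsilon n/d$, and let $e_{N,n}(g)=e_1+e_2+e_3$, where
\begin{align*}
e_1&=\sum_{\ell(R)\le n^*}|\lambda^g(R)-\lambda(R)|,\\
e_2&=\sum_{n^*<\ell(R)\le n}[\lambda^g(R)-\lambda(R)-2^{-\epsilon n}h(R)]^+,\\
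e_3&=\sum_{n^*<m\le n}\lambda^g\{x:x_m+g^{(m)}\in T_m(\beta')\}.
\end{align*}
The first sum has at most $2\cdot2^{\epsilon n}$ terms, so \eqref{eq:var} gives $\Av e_1\le2n2^{-\epsilon n}h(1)^{1/2}$. For the second, use $[y-\delta]^+\le y^2/\delta$ and $h(2^{-n})\le h(R)$ to get $\Av e_2\le n^32^{-3\epsilon n}$. For the third, fix $x$ and substitute $y=x_n+g$. The condition on $g$ implies $y^{(m)}\in T_m(\beta')+\{0,1\}^d$. By Lemma~\ref{lem:salem}\textsc{(ii)}, such $y$ have total $p_n$-mass at most $2^dn^22^{-(\beta-\beta')m}$. Integrating over $x$ and summing over $m$ gives $\Av e_3\le2^dn^32^{-(\beta-\beta')n^*}$.

Now let
\[
F_n(g)=\sum_{N_0\le N\le n}e_{N,n}(g)+n^22^{(d-\beta)n}\,\nu\{x:x_n+g\in T_n(\beta')\}.
\]
The last term has mean at most $n^22^{-(\beta-\beta')n}$. So Lemma~\ref{lem:avg} applies, and $\sum_nF_n(r_n)<\infty$ outside a negligible set.

Next we trim $\lambda^g$. Give a cube $R$ the ceiling $\lambda(R)$ if $\ell(R)\le n^*$, and the ceiling $\lambda(R)+2^{-\epsilon n}h(R)$ if $n^*<\ell(R)\le n$. Run through these cubes in a fixed order. Whenever the current mass of a cube exceeds its ceiling, scale the measure on that cube down to the ceiling. Call the result $\tilde\nu^g_{N,n}$. It is bounded by $\lambda^g$, it respects all the ceilings, and the mass removed is at most $e_1+e_2$. Since $\Sigma$ itself is counted in $e_1$,
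\begin{equation}\label{eq:mass}
\nu_{N,n}(\Sigma)-2e_{N,n}(g)\le\tilde\nu^g_{N,n}(\Sigma)\le\nu_{N,n}(\Sigma).
\end{equation}

Let $\F$ consist of the sums $\sum_{n\ge N}\tilde\nu^{g_n}_{N,n}$ with $N\ge N_0$ and $g_n\in G_n$. There are finitely many for each $N$, and by \eqref{eq:dens} each is bounded by a multiple of $\nu$. Given $r$ with $\sum_nF_n(r_n)<\infty$, we check that
\[
\nu'=\sum_{n\ge N}\tilde\nu^{r_n}_{N,n}
\]
works once $N$ is large.

Property (a) follows from \eqref{eq:mass}. For (b), use the ceilings when $n\ge\ell(R)$, and use \eqref{eq:dens} and \eqref{eq:spread} when $n<\ell(R)$. This gives
\[
\nu'(R)\le\nu(R)+h(R)\sum_{n\ge N}\bigl(2^{-\epsilon n}+n^22^{-4\epsilon n}\bigr).
\]
For (c), the support of $\nu'$ lies in a finite union of the closed sets $\{x:p_n(x_n+r_n)>0\}$ with $n\ge N$. On such a set, $K(x_n+r_n)\le\beta n+O(\log n)$.

For (d), write $V_m=V_m(r,\alpha)$ and split the terms of $\nu'(V_m)$ into three groups. Those with $m\le n^*$ contribute at most $\nu(V_m)$, by the ceilings. Those with $n^*<m\le n$ are accounted for in the sums $e_3$. Those with $n<m$ occur only when $m>N$, and by \eqref{eq:dens} they contribute at most $m^22^{(d-\beta)m}\nu(V_m)$. This is at most the last term of $F_m(r_m)$. Hence the sum in (d) is at most $\sum_{n\ge N}F_n(r_n)$.
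\end{proof}

Close $\{\mu\}$ under the passage from $\nu$ to the members of $\F$, for all admissible pairs $\beta',\beta$. The result is a countable collection of spread measures which does not depend on $r$. Discard the negligible sets belonging to all of them. By Lemma~\ref{lem:avg}, after discarding another negligible set we also have
\begin{equation}\label{eq:start}
\sum_m\mu(V_m(r,\beta'))<\infty\quad\text{for all rational }\beta'<d.
\end{equation}

Fix a remaining $r$ and any $\alpha\in[d-\theta,d)$. Choose $M$ with $\sum_{m\ge M}\mu(V_m(r,\alpha))<1/8$, and rationals $\alpha\le\beta'_k<\beta_k<d$ with $\beta_k\to\alpha$. Start with $\nu_0=\mu$, and obtain $\nu_k$ from $\nu_{k-1}$ by Lemma~\ref{lem:step} with parameters $\beta'_k,\beta_k$ and $\eta=2^{-k-3}$. Let $\nu_\infty$ be a weak limit of a subsequence. Cubes are clopen, so (a) and (d) give
\[
\nu_\infty(\Sigma)\ge\frac78,\qquad\sum_{m\ge M}\nu_\infty(V_m(r,\alpha))\le\frac14.
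\]
Thus $W=\supp\nu_\infty\setminus\bigcup_{m\ge M}V_m(r,\alpha)$ has positive $\nu_\infty$ measure. The supports of the $\nu_k$ decrease, so each of them contains $W$. For $x\in W$, property (c) and \eqref{eq:cdim} give $\cdim(\Pi x+r)\le\alpha$, and avoiding the sets $V_m$ gives the reverse inequality.

Finally, (b) yields $\nu_\infty(R)\le\nu_k(R)+2^{-k}h(R)$ for all $k$ and $R$. Each $\nu_k$ satisfies \eqref{eq:littleo}, and therefore so does $\nu_\infty$. Every set of finite $\M$ measure is consequently $\nu_\infty$-null, and countably many such sets cannot cover $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The values $\alpha\in[0,d)$ for which $X$ is $(h,d-\alpha)$-thin form an initial interval $I$, possibly empty. Part \textsc{(i)} follows by applying Theorem~\ref{ubt} along a countable cofinal subset of $I$. For $\alpha_0\in[0,d)\setminus I$, apply Theorem~\ref{frostman} to $\Pi^{-1}X$ with $\theta=d-\alpha_0$. Theorem~\ref{lbt} and \eqref{eq:net} then give \textsc{(ii)} for all $\alpha\in[\alpha_0,d)$ outside a single negligible set. Countably many choices of $\alpha_0$ cover $[0,d)\setminus I$.
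\end{proof}

\begin{rem}
Theorem~\ref{main} cannot be proved for arbitrary sets. Under the continuum hypothesis there is a Sierpi\'nski set, an uncountable $X\subseteq\R$ which meets every null set in a countable set. It is not null, so it is not $(1,\theta)$-thin for any $\theta\le1$. Yet $(X+r)\cap\Eleq$ is countable for all $r$ and all $\alpha<1$.
\end{rem}

Specializing to power gauges yields the general form of \eqref{eq:DLMT}.

\begin{cor}\label{cor:dim}
Let $X\subseteq\R^d$ be analytic. For all $r$ outside a negligible set, $\dimh[(X+r)\cap\mathcal{E}_{=d}]=\dimh X$, and the following holds for every $\alpha\in[0,d)$. If $X$ is a countable union of sets of upper box dimension less than $d-\alpha$, then $(X+r)\cap\Eleq$ is empty. Otherwise $(X+r)\cap\Eeq$ is uncountable, and both it and $(X+r)\cap\Eleq$ have Hausdorff dimension
\begin{equation}\label{eq:formula}
\sup\{u\ge0:X\text{ is not $(\rho^u,d-\alpha)$-thin}\}.
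\end{equation}
This number lies between $\alpha-d+\dimh X$ and $\alpha-d+\dimp X$.
\end{cor}

\begin{proof}
Thinness for $\rho^u$ persists as $u$ increases. So Theorem~\ref{main}, applied to all rational $u\ge0$, gives the dichotomy and \eqref{eq:formula}.

Put $\theta=d-\alpha$. If $u+\theta<\dimh X$, then every countable cover of $X$ has a member $Y$ with $\Ha^{u+\theta}(Y)>0$. Since $\Ha^u_\delta(Y)\ge\delta^{-\theta}\Ha^{u+\theta}_\delta(Y)$, the set $X$ is not thin. If $u+\theta>\dimp X$, then $X$ is a countable union of sets $Y$ with $\dimbu Y<u+\theta$. These have $\gamma_{\rho^u}(Y)\le\dimbu Y-u<\theta$, so $X$ is thin.

For each rational $u\in(0,\dimh X)$, the theorem of Besicovitch and Davies \cite{Davies} provides a compact $Y\subseteq X$ with $0<\Ha^u(Y)<\infty$. This set is $(\rho^u,\theta)$-thin for every $\theta>0$. By Theorem~\ref{main}, outside a negligible set of $r$, $\Ha^u$-almost every point of $Y+r$ has constructive dimension $d$.
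\end{proof}

\begin{example}\label{ex}
Both bounds can be strict. Let $X\subseteq[0,1]$ consist of the reals with a binary expansion vanishing outside $P=\bigcup_{k\ge0}(4^k,2\cdot4^k]$. Then $\dimh X=1/3$ and $\dimp X=2/3$. Fix $0\le u<1/3$ and put
\[
\phi(n)=\inf_{m\ge n}\,[\card(P\cap[1,m])-um].
\]
Covering by basic intervals gives $\Ha^u_{2^{-n}}(X)\le2^{\phi(n)}$. The mass distribution principle gives the reverse inequality, up to a constant factor, for each subset of positive outer coin-tossing measure. So $X$ is $(\rho^u,\theta)$-thin exactly when $\limsup\phi(n)/n<\theta$. For $n=v4^k$ with $1\le v\le4$,
\[
\phi(n)=4^k\min\bigl\{(1-u)v-\tfrac23,\ \tfrac43-4u\bigr\}+O(1).
\]
The main term of $\phi(n)/n$ is largest where the two entries agree, at $v=(2-4u)/(1-u)$. For $1/3\le\alpha<1$, the dimension \eqref{eq:formula} is therefore the solution $u\in[0,1/3)$ of
\[
\frac{2(1-u)(1-3u)}{3(1-2u)}=1-\alpha.
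\]
At $\alpha=2/3$ it equals $(3-\sqrt3)/6\approx0.211$, while the two bounds are $0$ and $1/3$.
\end{example}

We close with a class of sets for which every Martin-L\"of random is a good translation. No separation condition is needed.

\begin{cor}\label{cor:ss}
Let $X\subseteq\R^d$ be the attractor of finitely many contracting Euclidean similarities with computable coefficients. If $\cdim r=d$ and $d-\dimh X<\alpha\le d$, then
\[
\dimh[(X+r)\cap\Eeq]=\dimh[(X+r)\cap\Eleq]=\alpha-d+\dimh X.
\]
\end{cor}

\begin{proof}
We check that only the effective case of Lemma~\ref{lem:avg} is needed. Put $\tau=\dimh X$. By a theorem of Falconer \cite{Fal89}, the box dimension of a self-similar set exists and equals its Hausdorff dimension. From $n$ we can compute a family of dyadic cubes of side $2^{-n}$ which includes all those meeting $X$ and only cubes within distance $2^{-n}$ of $X$. It has $2^{(\tau+o(1))n}$ members. For $\alpha<d$, use these families as the covers $\mathcal U_n$ in the proof of Theorem~\ref{ubt}, with $\theta=d-\alpha$ and $h(\rho)=\rho^u$ for a rational $u>\alpha-d+\tau$. Then $F_n$ is uniformly lower semicomputable, which proves the upper bound. For $\alpha=d$ that bound is trivial.

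Next let $\tau'<\tau$. For small $\delta$, take $J=\delta^{-\tau+o(1)}$ points of $X$ at mutual Euclidean distance at least $3\delta$. Each lies in an image of $X$, under a composition of the similarities, with diameter comparable to and less than $\delta$. These $J$ images are disjoint. The self-similar measure $\mu$ giving equal weights to the $J$ compositions is computable and supported in $X$. If $\delta$ is small enough, it satisfies $\mu(U)=O(|U|^{\tau'})$.

After a computable translation, we may assume that $\mu$ vanishes on the boundaries of all dyadic cubes. To find the $i$th coordinate of such a translation, construct nested closed rational intervals $I_k$ of length less than $2^{-k}$ with $\mu\{y:y_i\in I_k+q\}<2^{-k}$ for the first $k$ dyadic rationals $q$. These intervals exist because the marginal has only countably many atoms. They can be found because the mass of a closed slab is upper semicomputable. Restricting to a unit cube of positive mass and normalizing, we may now regard $\mu$ as a computable probability measure on $\Sigma$ with
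\begin{equation}\label{eq:frost}
\mu(R)=O(2^{-\tau'\ell(R)}).
\end{equation}

By Lemma~\ref{lem:avg}, \eqref{eq:start} holds whenever $\cdim r=d$. So $\cdim(\Pi x+r)=d$ for $\mu$-almost all $x$, and letting $\tau'\to\tau$ settles the case $\alpha=d$.

For $\alpha<d$, take a rational $u\in[0,\alpha-d+\tau)$, and put $h(\rho)=\rho^u$, $\theta=d-\alpha$, and $\tau'=u+\theta$. Any measure $\nu$ satisfying \eqref{eq:frost} is spread, with the one-term decomposition $\nu_{N,N}=\nu$ for all large $N$. If $\nu$ is computable and we use these decompositions in Lemma~\ref{lem:step}, then $F_n$ is uniformly lower semicomputable. Each member of $\F$ has a density with respect to $\nu$ which is constant on the cubes of some level and takes computable values. It is therefore again computable and again satisfies \eqref{eq:frost}. Hence no $r$ with $\cdim r=d$ is discarded in the proof of Theorem~\ref{lbt}, and $\dimh[(X+r)\cap\Eeq]\ge u$.
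\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} Y.~Bugeaud and A.~Durand, \emph{Metric Diophantine approximation on the middle-third Cantor set}, J. Eur. Math. Soc. \textbf{18} (2016), 1233--1272.

\bibitem{CH} J.-Y.~Cai and J.~Hartmanis, \emph{On Hausdorff and topological dimensions of the Kolmogorov complexity of the real line}, J. Comput. System Sci. \textbf{49} (1994), 605--619.

\bibitem{Con} C.~J. Conidis, \emph{Effective packing dimension of $\Pi^0_1$-classes}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3655--3662.

\bibitem{Dav} E.~Daviaud, \emph{A dimensional mass transference principle for Borel probability measures and applications}, Adv. Math. (2025).

\bibitem{Davies} R.~O. Davies, \emph{Subsets of finite measure in analytic sets}, Indag. Math. \textbf{14} (1952), 488--489.

\bibitem{DLMT} R.~Dougherty, J.~H. Lutz, R.~D. Mauldin, and J.~Teutsch, \emph{Translating the Cantor set by a random real}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3027--3041; arXiv:1205.4821.

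\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic randomness and complexity}, Springer, 2010.

\bibitem{Fal89} K.~J. Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. \textbf{106} (1989), 543--554.

\bibitem{Fal03} K.~J. Falconer, \emph{Fractal geometry}, second ed., Wiley, 2003.

\bibitem{GMSW} N.~Greenberg, J.~S. Miller, A.~Shen, and L.~B. Westrick, \emph{Dimension 1 sequences are close to randoms}, Theoret. Comput. Sci. \textbf{705} (2018), 99--112.

\bibitem{GLMM} X.~Gu, J.~H. Lutz, E.~Mayordomo, and P.~Moser, \emph{Dimension spectra of random subfractals of self-similar fractals}, Ann. Pure Appl. Logic \textbf{165} (2014), 1707--1726.

\bibitem{JJ} E.~J\"arvenp\"a\"a, M.~J\"arvenp\"a\"a, H.~Koivusalo, B.~Li, V.~Suomala, and Y.~Xiao, \emph{Hitting probabilities of random covering sets in tori and metric spaces}, Electron. J. Probab. \textbf{22} (2017); arXiv:1510.06630.

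\bibitem{Kau} R.~Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{KPX} D.~Khoshnevisan, Y.~Peres, and Y.~Xiao, \emph{Limsup random fractals}, Electron. J. Probab. \textbf{5} (2000).

\bibitem{Lor} G.~G. Lorentz, \emph{On a problem of additive number theory}, Proc. Amer. Math. Soc. \textbf{5} (1954), 838--841.

\bibitem{LM} J.~H. Lutz and E.~Mayordomo, \emph{Dimensions of points in self-similar fractals}, SIAM J. Comput. \textbf{38} (2008), 1080--1112.

\bibitem{NL} N.~Lutz, \emph{Fractal intersections and products via algorithmic dimension}, ACM Trans. Comput. Theory \textbf{13} (2021).

\bibitem{Mat} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Miao} Y.~Miao, \emph{A comparison of gauge dimension and effective dimension}, preprint, 2026, arXiv:2602.00435.

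\bibitem{VV} N.~K. Vereshchagin and P.~M.~B. Vit\'anyi, \emph{Rate distortion and denoising of individual data using Kolmogorov complexity}, IEEE Trans. Inform. Theory \textbf{56} (2010), 3438--3454.

\end{thebibliography}
\end{document}
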